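\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sint}{\sigma_{\rm int}}
\newcommand{\Pint}{P_{\rm int}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Bounds on Single and Correlated Errors of Trapped-Ion Qubits under High-Dose Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the errors that ionizing particles cause directly in a trapped-ion processor. Our model treats the radiation as a Poisson flux of straight tracks between grounded electrodes of any shape. We prove that the infidelity of any operation is at most the fluence times an explicit cross section. For a $100~\mu$s entangling gate on $^{171}$Yb$^+$ above a planar electrode, the error stays below $10^{-4}$ up to $10^{11}$ MeV-electrons per cm$^2$ per second. This is over $10^8$ times the $\beta$ irradiance at which ion qubits have been tested. We then show that, although every track acts coherently on the whole register, the faults under randomized compiling are local stochastic outside an event of explicitly bounded probability. The leading correlated term is proportional to the squared cross section over the squared distance between trap zones, and this scaling is attained up to logarithms. The results are theoretical and do not cover charging of insulators or slow secondary electrons.
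\end{abstract}

\maketitle

\section{Introduction}

Quantum error correction works when faults are rare and when many of them seldom occur together. Ionizing radiation threatens both conditions. In superconducting circuits it shortens coherence times \cite{vep}, and one particle can disturb a whole chip \cite{wilen,mcewen}. Whether trapped ions share this weakness matters both for large processors and for operation in space.

The only direct test we know of is by Cui \emph{et al.} \cite{cui}. They exposed a $^{171}$Yb$^+$ ion to estimated irradiances of up to $3\times10^{-4}$ W/m$^2$ in $\gamma$ rays and $4\times10^{-7}$ W/m$^2$ in $\beta$ particles. They saw no change in lifetime or heating rate, and limited the added single-qubit gate error to $0.3\%$. They left two questions open: at what dose errors appear, and whether those errors are correlated in a way that defeats fault tolerance.

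Existing theory treats the response of one trapped charge. The Coulomb impulse from a passing particle goes back to Bohr \cite{bohr}. It has been used to bound heating by an electron beam \cite{kotler} and to analyse traps as particle detectors \cite{carney,budker}. In particular, Carney \emph{et al.} \cite{carney} found the scaling $x_0^2/v^2$ of the cross section for exciting a mode of width $x_0$ with a particle of speed $v$, and pointed out its relevance to quantum computers. These works do not bound gate errors or their correlations. The correlations need care, because the impulse decays only as the inverse impact parameter, acts on all ions at once, and has a heavy-tailed distribution. Shared rotations with heavy tails can remove the protection of a code \cite{clader}. The threshold theorem for long-range noise \cite{akp} assumes uniformly weak pair interactions, which does not describe such kicks.

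In this work, we answer both questions for the direct action of radiation on the ions, within a model stated below. Theorem~\ref{mean} bounds the error of an arbitrary operation, without an expansion in the flux or in the strength of a kick. Theorem~\ref{corr} reduces the correlated coherent noise to the local stochastic noise assumed in threshold theorems, apart from an explicit exceptional probability. Proposition~\ref{sharp} shows that such an exception is necessary.

Section~\ref{app} describes the apparatus. Section~\ref{rad} describes the radiation and derives the cross sections. Section~\ref{res} treats lifetimes, gate fidelities, heating and correlated errors, and Section~\ref{con} states what remains open.

\section{Model of the Apparatus}
\label{app}

The ions occupy a vacuum region of diameter $D$ bounded by conductors at fixed potentials. They are held in separate convex \emph{zones}, with at most $m$ ions in each, as in a charge-coupled architecture \cite{pino}. We neglect interactions between zones and the tails of the wave packets outside them.

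Let $G(x,y)$ be the Dirichlet Green function of the region, normalized to $1/|x-y|$ at short distance. The geometry enters through a number $\kappa\ge1$ such that, for $x,x'$ in one zone and all $y$,
\begin{equation}
|G(x,y)-G(x',y)|\le\frac{\kappa\,|x-x'|}{|x-y|\,|x'-y|}.
\label{kappa}
\end{equation}
Without electrodes, the triangle inequality gives $\kappa=1$. Above one conducting plane, with distant walls neglected, $\kappa=2$, because the image of $y$ is farther away than $y$.

For any electrodes at distance at least $h$ from the zones, one may take $\kappa=1+3D/h$. To see this, write $G=1/|x-y|-g$. The function $g$ is harmonic in $x$ and $0<g\le1/|x-y|$. The gradient estimate for positive harmonic functions gives $|\nabla_x\ln g|\le3/h$. If $g(x,y)\ge g(x',y)$, their difference is therefore at most $3|x-x'|/(h|x-y|)$. Multiplying by $D/|x'-y|\ge1$ gives (\ref{kappa}).

Time is divided into steps of length $\tau$, and one zone during one step is a \emph{location}. A location has an arbitrary reference evolution $\psi(t)=U_0(t)\psi$, which may include gates, transport and micromotion. Mixed states are purified, and the ions may be entangled with other systems. If ion $i$ has position $x_i$ and nominal position $\bar x_i(t)$, we put
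\begin{equation}
\xi=\sum_i\left(|x_i-\bar x_i|+\lambda_C\right),\qquad
s\ge\sup_t\,\langle\psi(t)|\xi^4|\psi(t)\rangle^{1/4},
\end{equation}
where $\lambda_C=\hbar/m_ec=0.39$ pm. The length $s$ is all we need to know about the operation.

For examples we use $^{171}$Yb$^+$ at the trap frequencies of \cite{cui}, $2\pi\times(720,720,390)$ kHz. The ground-state widths $\sqrt{\hbar/2M\omega}$, with $M$ the ion mass, are $(6.4,6.4,8.7)$ nm. Thus $s=15$ nm suffices for one cold ion. A single-loop M{\o}lmer--S{\o}rensen gate \cite{ms} on a radial centre-of-mass mode displaces each of two ions by at most $9.1$ nm, so $s=50$ nm suffices for this gate.

\section{Radiation Sources}
\label{rad}

A \emph{species} is a particle type with a given energy. Each species crosses the vacuum along straight tracks $\ell$ that form a Poisson process. The rate measure $\nu$ of the tracks is at most $\phi\,\rmd\Omega\,\rmd^2b/4\pi$, where $\phi$ is the flux, $\rmd\Omega$ the element of direction and $\rmd^2b$ the element of transverse area. Fast secondaries from the walls are included as further species, with independent tracks. Tracks that miss the vacuum are ignored. We write $\sum_{\rm sp}$ for a sum or integral over species. Transits are treated as instantaneous, which requires $D/v$ to be short compared with the motional periods. A track can damage an ion or kick it.

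\subsection{Internal damage}

We count as damage any electronic excitation, change of charge, or scattering of an incident photon. Given the track, each ion is damaged independently. The probability is a nonincreasing function of the distance from the track to $\bar x_i$, with integral $\sint$ over the transverse plane. For photons between 80 keV and 100 MeV, the total cross section of ytterbium gives $\sint\le3\times10^{-21}$ cm$^2$ \cite{xcom}.

For a particle of charge $Ze$, let $\eta=|Z|\alpha c/v$, where $\alpha$ is the fine-structure constant. In Bethe's theory \cite{inokuti}, the cross section is at most $8\pi\eta^2\int I(q)q^{-3}\rmd q$ over $q\ge\Delta/\hbar v$, plus a transverse relativistic term. Here $I$ is the sum of the squared inelastic form factors and $\Delta$ is the lowest electronic excitation energy. For $N$ electrons we have $I\le N^2$. The Bethe sum rule gives $I\le A_eq^2$ with $A_e=N\hbar^2/2m_e\Delta$. It also bounds the transverse term by $8\pi\eta^2A_e\ln\gamma$, where $\gamma$ is the Lorentz factor. Splitting the integral at $q=N/\sqrt{A_e}$ yields
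\begin{equation}
\sint\le8\pi\eta^2A_e\left[\ln\frac{N\gamma\hbar v}{\Delta\sqrt{A_e}}+\frac12\right].
\label{bethe}
\end{equation}
For Yb$^+$, $N=69$ and $\Delta\ge2.65$ eV, so $A_e\simeq0.99$ nm$^2$. We use (\ref{bethe}) only for numerical values; the theorems hold for any $\sint$.

\subsection{Coherent kicks}

Integrating Maxwell's equations over a transit removes the time derivatives. The time-integrated electric field is therefore the electrostatic field of a line charge $Ze/v$, at any speed. The track applies the eikonal operator $\rme^{\rmi\chi}$ \cite{glauber}, where, up to a global phase,
\begin{equation}
\fl\chi=\sum_i\left[\Phi(x_i)-\Phi(\bar x_i)+\chi_i^{\rm spin}\right],\qquad
\Phi(x)=\mp\eta\int_\ell G(x,y)\,|\rmd y|.
\end{equation}
The term $\chi_i^{\rm spin}$ is the rotation of the electron spin by the magnetic field at $\bar x_i$. Let $b_i$ and $\bar b_i$ be the distances from $x_i$ and $\bar x_i$ to the line of the track. In free space, Amp\`ere's law gives $\|\chi_i^{\rm spin}\|\simeq|Z|\alpha\lambda_C/\bar b_i$. We allow for enhancement by the conductors by assuming $\|\chi_i^{\rm spin}\|\le\pi\kappa\eta\lambda_C/\bar b_i$.

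The mean Hamiltonian $\bar H=-\hbar\int\chi\,\rmd\nu$ describes static space-charge and magnetic fields. We include it in the reference evolution, together with any constant light shift, since static fields are compensated in calibration. For photons, $\chi=0$ and $\eta=0$.

Define $F(y)=\min(y,4\sqrt y)$ and the kick cross section
\begin{equation}
\sigma(s)=\pi\rho^2\left[2+\ln\left(1+\frac{32mD^2}{\rho^2}\right)\right],\qquad\rho=\pi\kappa\eta s.
\label{sigma}
\end{equation}

\begin{lemma}
\label{env}
Fix a species and the ion positions in a zone. Then $F(\|\chi\|^2)$ is bounded by a sum of nonincreasing functions of the distances from the track to points of the zone. Their integrals over the transverse plane add up to at most $\sigma(\xi)$. Moreover, $\langle\sigma(\xi)^2\rangle^{1/2}\le\sigma(s)$ in the state $\psi(t)$.
\end{lemma}

\pf Along a full line, $\int|x_i-y|^{-2}|\rmd y|=\pi/b_i$. By (\ref{kappa}) and the Cauchy--Schwarz inequality,
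\begin{equation}
|\Phi(x_i)-\Phi(\bar x_i)|\le\pi\kappa\eta\,|x_i-\bar x_i|\big/\sqrt{b_i\bar b_i}.
\label{dphi}
\end{equation}
Add the spin terms and square the sum, using convexity and $2/(b_i\bar b_i)\le b_i^{-2}+\bar b_i^{-2}$. This gives $\|\chi\|^2\le\sum_cA_c/b_c^2$, where $c$ runs over the points $x_i$ and $\bar x_i$, with
\[
A_{x_i}=(\pi\kappa\eta)^2\xi\,\frac{|x_i-\bar x_i|}2,\qquad
A_{\bar x_i}=A_{x_i}+(\pi\kappa\eta)^2\xi\lambda_C.
\]
Hence $\sum_cA_c=(\pi\kappa\eta\xi)^2$. The function $F$ is increasing and subadditive, and a track that enters the vacuum has $b_c\le D$. So $F(\|\chi\|^2)\le\sum_cF(A_c/b_c^2)\mathbf 1_{b_c\le D}$. Splitting the integral at $b=\sqrt A/4$ gives
\begin{equation}
\int_{b\le D}F(A/b^2)\,\rmd^2b\le\pi A\left[2+\ln(1+16D^2/A)\right].
\label{int}
\end{equation}
The right side is concave in $A$, so the sum over at most $2m$ points is at most $\sigma(\xi)$.

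Finally, $\sigma$ is an increasing concave function of $\xi^2$ that vanishes at zero. Its tangent at $s^2$ is $c_0+c_1\xi^2$ with $c_0,c_1\ge0$. Therefore $\langle\sigma(\xi)^2\rangle^{1/2}\le c_0+c_1s^2=\sigma(s)$. \eop

Table~\ref{tab} evaluates these bounds for the kicks and for the internal damage.

\begin{table}[t]
\caption{\label{tab}Upper bounds on cross sections of $^{171}$Yb$^+$, in cm$^2$, for $\kappa=2$ and $D=10$ cm. Kick cross sections grow at most as $\kappa^2$. The last column is a flux inside the vacuum, in cm$^{-2}$s$^{-1}$, up to which Theorem~\ref{mean} keeps the error of a $100~\mu$s two-ion gate below $10^{-4}$.}
\centering\small
\begin{tabular}{@{}llllll}
\br
Species & $\eta$ & $\sint$ & $\sigma$, one ion & $\sigma$, gate & Flux\\
\mr
Electron, 1 MeV & 0.0078 & $1.6\times10^{-16}$ & $7.3\times10^{-13}$ & $7.7\times10^{-12}$ & $1.2\times10^{11}$\\
Proton, 100 MeV & 0.017 & $6.1\times10^{-16}$ & $3.4\times10^{-12}$ & $3.6\times10^{-11}$ & $2.7\times10^{10}$\\
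$\alpha$, 5.3 MeV & 0.27 & $1.2\times10^{-13}$ & $7.6\times10^{-10}$ & $8.0\times10^{-9}$ & $1.2\times10^{8}$\\
Iron, 1 GeV/u & 0.22 & $1.2\times10^{-13}$ & $4.8\times10^{-10}$ & $5.1\times10^{-9}$ & $1.9\times10^{8}$\\
\br
\end{tabular}
\end{table}

\section{Results}
\label{res}

To compare with \cite{cui}, we use a pessimistic \emph{reference exposure}. Their largest irradiance, divided by their lowest $\gamma$ energy of 81 keV, is below $2.4\times10^6$ photons cm$^{-2}$s$^{-1}$. We add an equal flux of 10 keV electrons to stand for $\beta$ particles and fast secondaries. For these, $\eta^2=1.4\times10^{-3}$ and $\sint\le2.6\times10^{-15}$ cm$^2$. We take $D=10$ cm and $\kappa=600$, which covers every electrode shape with $D/h\le199$.

\subsection{Lifetime Bounds}

An ion can be lost through damage or by ejection. For ejection, we treat one uncooled ion classically, in a static well of depth $E_d$ contained in its zone. Let $E_0$ be its mean initial energy and put $s_d=\hbar/\sqrt{2ME_d}$.

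\begin{proposition}
The probability of loss within a time $t$ is at most
\begin{equation}
1.6\,E_0/E_d+t\sum_{\rm sp}\phi\left[\sint+1.6\,\sigma(s_d)\right].
\end{equation}
\end{proposition}

\pf Damage contributes the term in $\sint$. Let $H\ge0$ be the motional energy and put $V=1-\rme^{-H/E_d}$, which the reference motion conserves. As a function of momentum, $V$ has gradient at most $(\rme ME_d)^{-1/2}$ and Hessian at most $1/ME_d$ in norm. An impulse $\Delta p$ therefore changes $V$ by a term linear in $\Delta p$, plus at most $F(|\Delta p|^2/2ME_d)$.

The linear term is cancelled on average, because the mean force belongs to the reference motion. Equation (\ref{dphi}) gives $|\Delta p|\le\pi\kappa\eta\hbar/b$. By (\ref{int}), $\E V$ grows at a rate of at most $\sum_{\rm sp}\phi\,\sigma(s_d)$, starting from at most $E_0/E_d$. Stop the process when $H$ first reaches $E_d$. At that moment $V\ge1-1/\rme>1/1.6$, and Markov's inequality gives the claim. \eop

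For $E_d=0.1$ eV, the reference exposure gives a loss rate below $5\times10^{-8}$ s$^{-1}$. The lifetime limit reported in \cite{cui} corresponds to about $2\times10^{-2}$ s$^{-1}$.

\subsection{Coherence Time and Gate Fidelity Bounds}

Define
\begin{equation}
P=\tau\sum_{\rm sp}\phi\,\sigma(s),\qquad\Pint=m\tau\sum_{\rm sp}\phi\,\sint.
\end{equation}

\begin{theorem}
\label{mean}
For any reference evolution and any flux, the state $\varrho$ at the end of a location, averaged over the radiation, satisfies
\begin{equation}
1-\langle\psi(\tau)|\varrho|\psi(\tau)\rangle\le P+\Pint.
\end{equation}
\end{theorem}

\pf Damage has probability at most $\Pint$, so it suffices to treat the kicks. Let $W(t)$ be the propagator in the interaction picture of $U_0$, and let $\chi_t=U_0^\dagger\chi U_0$. At a kick, $W^\dagger$ becomes $W^\dagger\rme^{-\rmi\chi_t}$. Between kicks, $\rmd W^\dagger/\rmd t=\rmi W^\dagger\int\chi_t\,\rmd\nu$, because $U_0$ contains $\bar H$. Therefore
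\begin{equation}
W^\dagger(\tau)\psi-\psi=Y+R,
\label{dec}
\end{equation}
where
\begin{eqnarray}
Y=\sum_{\rm kicks}u(t,\ell)-\int\!\!\int u\,\rmd\nu\,\rmd t,\qquad
u=W^\dagger(t^-)(\rme^{-\rmi\chi_t}-1)\psi,\\
R=\int\rmd t\,W^\dagger(t)\int(\rme^{-\rmi\chi_t}-1+\rmi\chi_t)\psi\,\rmd\nu.
\end{eqnarray}
The vector $u$ depends only on earlier kicks, so $Y$ is the final value of a martingale of mean zero. Since $W$ is unitary, the jump length
\[
a(t,\ell)=\|u\|=\|(\rme^{-\rmi\chi}-1)\psi(t)\|
\]
does not depend on earlier kicks at all. Only the reference state enters it, however strongly the ions have already been disturbed.

For real $z$ we have $|\rme^{-\rmi z}-1|^2\le F(z^2)$ and $|\rme^{-\rmi z}-1+\rmi z|\le F(z^2)/2$. Lemma~\ref{env} then gives
\begin{equation}
\int\!\!\int a^2\,\rmd\nu\,\rmd t\le P,\qquad\|R\|\le P/2.
\label{two}
\end{equation}
For a given set of tracks, the infidelity obeys
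\begin{equation}
1-|\langle\psi|W\psi\rangle|^2\le\|W^\dagger\psi-\psi\|^2=-2\,{\rm Re}\,\langle\psi|Y+R\rangle.
\label{inf}
\end{equation}
The mean of the right side is at most $2\,\E\|R\|\le P$. \eop

For 1 MeV electrons, the flux in Table~\ref{tab} is an irradiance of 190 W/m$^2$, or about 35 Gy/s in water. This is more than $10^8$ times the largest $\beta$ irradiance in \cite{cui}.

During storage or a microwave gate, the spin is decoupled from the motion. The propagator then factorizes, and the theorem applies to the spin alone with $s=\lambda_C$. The qubit error after time $t$ is at most $\Gamma t$, where
\begin{equation}
\Gamma=\sum_{\rm sp}\phi\,[\sint+\sigma(\lambda_C)].
\end{equation}
Radiation thus adds at most $2\Gamma$ to $1/T_2$. For the reference exposure, $\Gamma<10^{-8}$ s$^{-1}$. A microwave gate lasting up to 0.2 ms has an added error below $2\times10^{-12}$, compared with the measured limit of $3\times10^{-3}$.

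\subsection{Heating Rate Bounds}

Now let $\psi$ be the motional ground state of one ion. Theorem~\ref{mean} bounds the probability of having left it by time $t$ by $t\sum_{\rm sp}\phi\,[\sigma(s)+\sint]$. This probability is what sideband thermometry detects at low occupation. Unlike the mean energy, it is insensitive to the size of rare hard collisions.

For the reference exposure, the rate is below 3 s$^{-1}$, while the background heating in \cite{cui} was $6\times10^3$ quanta/s. For a planar trap with $\kappa=2$, the rate stays below 1 s$^{-1}$ up to $10^{12}$ MeV-electrons cm$^{-2}$s$^{-1}$.

\subsection{Correlated Error Bounds}

Consider a fixed schedule of $n$ locations, each a Clifford gate or an idle step. Preparation and readout are modelled as ideal operations next to such steps. We assume that the motion is recooled and damaged ions are replaced between steps, and that the gates are perfect without radiation. We also assume randomized compiling with ideal Pauli gates. This turns the noise of a location into a Pauli channel with the same process fidelity \cite{rc}.

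Given the tracks, each location therefore suffers a Pauli error, or \emph{fault}, independently. The fault probability is at most the damage probability plus (\ref{inf}), evaluated for a maximally entangled input. All correlations come from the shared tracks. Let $r_{ij}$ be the distance between zones $i$ and $j$, and put $Q=\max_i\sum_{j\ne i}r_{ij}^{-2}$.

\begin{theorem}
\label{corr}
Choose $L>0$, $\mu>0$ and an integer $K\ge1$, and define
\begin{eqnarray}
\fl r=\sqrt{P/\mu}\,\left[L+(\rme-1)\mu\right]+P/2,\qquad p=2r^2+2KP+\Pint,\\
\fl\epsilon=2\rme^{-L}+\frac{\mu^{K+1}}{(K+1)!}
+\frac{\tau Q}{2\pi}\sum_{\rm sp}\phi\,\left[2K\sigma(s)+m\sint\right]^2.
\label{eps}
\end{eqnarray}
There is an event $\mathcal B$ of probability at most $n\epsilon$ such that, for every set $\mathcal S$ of locations,
\begin{equation}
\Pr[\mbox{all of $\mathcal S$ are faulty and $\mathcal B$ does not occur}]\le p^{|\mathcal S|}.
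\label{ls}
\end{equation}
\end{theorem}

Condition (\ref{ls}) is the definition of local stochastic noise of strength $p$. Any guarantee that a protocol has against such noise therefore holds under radiation, with at most $n\epsilon$ added to its failure probability.

For a simple choice, let $L\ge1$, $\mu=L$ and $K=\lfloor4L\rfloor$. If $P\le0.01$, then $p\le24LP+\Pint$, and the first two terms of $\epsilon$ add up to at most $3\rme^{-L}$. Since $L$ need only grow as $\ln n$, coherence and long range cost only a logarithmic factor in the fault rate.

\medskip
\pf We first replace the coherent sum of kicks by a sum of probabilities. We then attribute each fault to one track, and finally estimate how often two faults share a track.

\emph{Step 1.} Fix a location and put $\theta=\sqrt{P/\mu}$. Call a kick soft if $a\le\theta$ and hard otherwise. Let $Y_s$ be the part of $Y$ formed from soft kicks and their compensator. We bound it by Pinelis's method for vector martingales \cite{pinelis}.

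For vectors $x,u$, let $z(t)=\|x+tu\|$. From $zz''=\|u\|^2-z'^2\ge0$ and $\sinh z\le z\cosh z$, we get
\[
(\cosh z)''\le\|u\|^2\cosh z\le\|u\|^2\rme^{t\|u\|}\cosh\|x\|.
\]
For $\|u\|\le1$, the remainder of $\cosh\|x+u\|$ after its linear Taylor term is thus at most $(\rme-2)\|u\|^2\cosh\|x\|$. Apply this to the jumps of $Y_s/\theta$. The compensator cancels the linear terms, so
\[
\frac{\rmd}{\rmd t}\E\cosh\frac{\|Y_s\|}\theta\le(\rme-2)\,\E\cosh\frac{\|Y_s\|}\theta\int\frac{a^2}{\theta^2}\,\rmd\nu.
\]
By (\ref{two}), the final mean is at most $\rme^{(\rme-2)\mu}$. Hence $\|Y_s\|\le\theta[L+(\rme-2)\mu]$, except with probability $2\rme^{-L}$.

The compensator of the hard kicks has norm at most $P/\theta=\theta\mu$. Because $a$ is deterministic, the number of hard kicks is a Poisson variable, with mean at most $P/\theta^2=\mu$. It exceeds $K$ with probability at most $\mu^{K+1}/(K+1)!$. Outside these two exceptions, (\ref{dec}) and the Cauchy--Schwarz inequality give
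\[
\|W^\dagger\psi-\psi\|\le r+\Big(K\sum_{\rm kicks}a^2\Big)^{1/2}.
\]
Let $\mathcal G$ be the event that no location has either exception. Let $w_j$ be the probability that a given track damages location $j$. On $\mathcal G$, the conditional fault probability of $j$ is at most
\begin{equation}
2r^2+\sum_{\rm tracks}y_j(t,\ell),\qquad y_j=2Ka_j^2+w_j.
\label{sum}
\end{equation}
Here $\int\!\!\int y_j\,\rmd\nu\,\rmd t\le2KP+\Pint$, and $y_j=0$ outside the step containing $j$.

\emph{Step 2.} On $\mathcal G$, let each faulty location independently blame one term of (\ref{sum}), chosen with probability proportional to its size. Given the tracks, $j$ fails and blames a particular track with probability at most $y_j$. It fails and blames no track with probability at most $2r^2$. Let $\mathcal B$ be the event that $\mathcal G$ fails or that two locations blame the same track.

Outside $\mathcal B$, all blamed tracks are distinct. For a Poisson process, the mean of a sum over tuples of distinct points equals the integral against the product intensity (the multivariate Mecke formula \cite{lp}). The left side of (\ref{ls}) is therefore at most
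\begin{equation}
\fl\sum_{\mathcal T\subseteq\mathcal S}(2r^2)^{|\mathcal S\setminus\mathcal T|}\;
\E\sum_{\rm distinct\ tracks}\ \prod_{j\in\mathcal T}y_j(t_j,\ell_j)
=\prod_{j\in\mathcal S}\Big(2r^2+\int\!\!\int y_j\,\rmd\nu\,\rmd t\Big)\le p^{|\mathcal S|}.
\end{equation}
Likewise, a track is blamed twice with probability at most $\sum_{i<j}\int\!\!\int y_iy_j\,\rmd\nu\,\rmd t$. Only locations in the same step contribute to this sum.

\emph{Step 3.} Let $g_1,g_2$ be nonincreasing functions of the distances from a track to two points a distance $d$ apart. Let $\Sigma_1,\Sigma_2$ be their planar integrals. For tracks at angle $\vartheta$ to the line through the points, $\int g_1g_2\,\rmd^2b=C(d\sin\vartheta)$, where $C$ is the planar convolution of $g_1$ and $g_2$.

The function $C$ is radial and nonincreasing, with integral $\Sigma_1\Sigma_2$. It is thus a positive superposition of indicator functions of centred discs. For a disc of radius $b\le d$, the fraction of directions with $d\sin\vartheta<b$ is $1-\sqrt{1-b^2/d^2}$. For every $b$, this fraction is at most $b^2/d^2$, which is the area of the disc divided by $\pi d^2$. For one species it follows that
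\begin{equation}
\int g_1g_2\,\rmd\nu\le\frac{\phi\,\Sigma_1\Sigma_2}{\pi d^2}.
\label{pair}
\end{equation}
By Lemma~\ref{env}, $y_j$ is bounded by a superposition of such functions centred in its zone, with total integral at most $2K\sigma(s)+m\sint$. Applying (\ref{pair}) with $d\ge r_{ij}$ and summing over pairs gives $n$ times the last term of (\ref{eps}). The other two terms bound the failure of $\mathcal G$. \eop

As an example, take a $32\times32$ array of zones with gaps of 1 mm, so that $Q\le\sum_{k=1}^{31}8/k<32.3$ mm$^{-2}$. Use the gate of Table~\ref{tab} with $\tau=100~\mu$s, in a flux of $10^7$ MeV-electrons cm$^{-2}$s$^{-1}$. This is about 10 Gy per hour, and gives $P=7.7\times10^{-9}$. The choice $L=35$, $\mu=0.05$, $K=7$ yields
\begin{equation}
p<4\times10^{-4},\qquad\epsilon<10^{-14}.
\end{equation}
This $p$ is below the threshold of $6.7\times10^{-4}$ proved for adversarial local stochastic noise in \cite{ap}. Over $10^{11}$ locations, the exceptional event has probability below $10^{-3}$, even though it includes every case in which one particle is blamed for just two faults.

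The last term of (\ref{eps}) scales as $\phi\tau\eta^4s^4/r_{ij}^2$, up to logarithms. We now show that this scaling is attained.

\begin{proposition}
\label{sharp}
Neglect image charges. Let $k\ge2$ two-ion zones lie on a segment of length $d$, with the ions aligned along it. Let them run simultaneous single-loop M{\o}lmer--S{\o}rensen gates on a radial centre-of-mass mode of frequency $\omega\gg1/\tau$. Assume that all modes are cold, with widths comparable to $x_0=\sqrt{\hbar/2M\omega}\gg\lambda_C$. Let the flux be isotropic, with $\eta$ sufficiently large and $\eta x_0\ll d\ll D$. Then the mean number of tracks per step that by themselves give all $k$ gates an infidelity above $1/2$ is at least $c_2\,\phi\tau(\eta x_0)^4/d^2$. The constant $c_2>0$ is independent of $k$.
\end{proposition}

\pf Let $S$ be the sum of the two Pauli $X$ operators, and let $\mathcal D$ be the displacement operator of the mode. The gate propagator is $\mathcal D(\zeta S)\rme^{\rmi\Theta(t)S^2}$, with $\zeta=(1-\rme^{2\pi\rmi t/\tau})/4$ \cite{ms}. We have
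\[
\mathcal D(-\zeta S)\,\mathcal D(z)\,\mathcal D(\zeta S)=\mathcal D(z)\,\rme^{\rmi\varphi S},\qquad\varphi=2\,{\rm Im}(z\zeta^*).
\]
A displacement $z$ at time $t$ therefore causes a process infidelity $1-\cos^4\varphi$.

Consider a track parallel to the row, offset by $b$ along the mode direction. It gives each ion the impulse $2\hbar\eta/b$, so $|z|=2\sqrt2\,\eta x_0/b$. Hence
\[
\varphi=(2\sqrt2\,\eta x_0/b)\sin(\pi t/\tau)\cos(\omega't+{\rm const}),\qquad|\omega'-\omega|=\pi/\tau.
\]
Choose $b=4\sqrt2\,\eta x_0/\pi$. For a fixed fraction of arrival times, $|\varphi|$ lies between $0.9\pi/2$ and $\pi/2$.

Now allow any track whose offsets at the two ends of the row lie within $b/10$ of the chosen offset. By convexity, the same holds at every ion. The impulse along the mode changes by a factor between $1/1.1$ and $1/0.9$, so $1-\cos^4\varphi>0.99$ in every zone. The tilt, the nonlinear part of $\chi$ and the spin term change the state by $O(b/d)$, $O(\eta x_0^2/b^2)=O(1/\eta)$ and $O(\lambda_C/x_0)$, respectively. All three are small. Such tracks pass through two discs of area $\pi b^2/100$ a distance $d$ apart, so their rate is of order $\phi b^4/d^2$. \eop

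For small $\phi$, two such gates thus fail together with probability at least of order $\phi\tau(\eta x_0)^4/d^2$. With $L=2\ln(1/P)$ in the simple choice above, $p^2=O(\phi^2\ln^2\phi)$, which is much smaller. The event $\mathcal B$ therefore cannot be omitted from Theorem~\ref{corr}, and for large $\eta$ the bound on its probability has the correct powers of $\phi$, $\eta$, $s$ and distance.

\section{Conclusion}
\label{con}

We have bounded the loss, decoherence, gate error and heating that radiation causes directly in trapped ions. The bounds account for the null results of \cite{cui} with wide margins. For a planar trap, they keep entangling-gate errors below $10^{-4}$ at $\beta$ irradiances eight orders of magnitude higher. Radiation can cause correlated faults. Outside a rare event, however, these faults are of the kind that standard fault-tolerant protocols correct, and the probability of that event is controlled by the square of a cross section over a squared distance.

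These are statements about a model, and they do not certify a complete apparatus. We have not treated charging of insulators, desorption of gas, or damage to optics and electronics. Nor have we treated showers of simultaneous tracks, or slow secondary electrons whose paths bend in the trap fields. The latter may dominate in practice, since $\eta^2$ is $2\times10^4$ times larger at 10 eV than at 1 MeV. Theorem~\ref{mean} and Steps 1 and 2 of Theorem~\ref{corr} use the kicks only through (\ref{two}), so they extend to any Poisson family of short events for which (\ref{two}) can be established. If a high-dose experiment finds errors above our bounds, it will have identified a mechanism outside this model.

\end{document}
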